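# Guarded negation on finite structures: an alternation-preserving characterisation without a width bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a first-order formula preserved under strong guarded-negation bisimulations between finite structures is equivalent, on finite structures, to a formula of the guarded negation fragment GNFO. No bound on the width of the bisimulations is assumed. The translation is computable and does not increase quantifier alternation. It also turns every first-order interpolant between GNFO formulas into a GNFO interpolant at the same alternation level. The same results hold for the unary negation fragment UNFO.

## 1. Previous results

Bárány, ten Cate and Segoufin [2] characterised GNFO, over arbitrary structures, as the fragment of first-order logic (FO) invariant under GN-bisimulation. Bárány, Benedikt and ten Cate [1] proved the following.

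- An FO formula is preserved under *strong* GN-bisimulations over all structures iff it is equivalent to a GNFO formula (Theorem 3.2).
- A GNFO formula preserved under extensions is equivalent to an existential GNFO formula (Theorem 3.9).
- GNFO has Craig interpolation (Theorem 4.1).

The first result is their basic tool. Its proof uses infinite saturated models, and they expressly do not claim it for finite structures. Benedikt, ten Cate and Vanden Boom [5] gave constructive proofs and tight bounds for interpolation and preservation.

On finite structures, the best characterisations I know are those of Otto [10] for GNFO and of ten Cate and Segoufin [7] for UNFO. Both characterise the width-$k$ fragment by bisimulations of a **fixed width $k$**. Invariance under these coarser equivalences is a stronger hypothesis, and neither theorem produces a $k$ from unbounded invariance. In the special case of formulas preserved under homomorphisms, a suitable $k$ is supplied by Rossman's theorem [11]. See [6] for a recent account of which preservation theorems transfer to the finite.

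We remove the width hypothesis. We also strengthen the three results of [1] so that they respect every level of the quantifier alternation hierarchy. To my knowledge, this control of alternation beyond the existential level is new over arbitrary structures too.

## 2. Statement of results

Let $\sigma$ be a finite signature of constants and relation symbols of positive arity. Structures are nonempty. As in [4], fix a set $G$ of relation symbols that may serve as guards.

The logic **GN** is built from atoms (including equalities), $\top$ and $\bot$ by $\wedge,\vee,\exists$ and *guarded negation* $\alpha\wedge\neg\psi$. Here $\alpha$ is an equality or a $G$-atom containing all free variables of $\psi$. Taking all relation symbols for $G$ gives GNFO, and $G=\emptyset$ gives UNFO.

Let $\mathrm G\Sigma_0$ consist of the quantifier-free GN formulas. Let $\mathrm G\Sigma_{t+1}$ be the closure under $\wedge,\vee,\exists$ of $\mathrm G\Sigma_t$ and the guarded negations of $\mathrm G\Sigma_t$ formulas. As usual, $\Sigma_t$ consists of the prenex FO formulas with $t$ alternating, possibly empty, quantifier blocks, the first existential. Up to equivalence, $\mathrm G\Sigma_t\subseteq\Sigma_t$.

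A *cell* of a structure is a singleton or the set of entries of a $G$-fact. (Singletons count because $x=x$ is a guard.) A tuple is *guarded* if its non-constant entries lie in one cell.

Following [1], a *strong bisimulation* between $A$ and $B$ is a nonempty set $Z$ of pairs of guarded tuples with this property: for each $(\bar a,\bar b)\in Z$ there are $Z$-compatible homomorphisms $A\to B$ and $B\to A$ sending $\bar a$ to $\bar b$ and $\bar b$ to $\bar a$. *Compatible* means that every guarded tuple is $Z$-related to its image. Write $(A,\bar a)\rightsquigarrow(B,\bar b)$ if a homomorphism compatible with some strong bisimulation sends $\bar a$ to $\bar b$. These tuples need not be guarded.

A *section* of a homomorphism $\pi:X\to A$ is a homomorphism $\iota:A\to X$ with $\pi\iota=\mathrm{id}$. Call $\pi$ a *cover* if every cell of $X$ lies in the image of a section.

**Theorem 1.** Let $t\ge1$. From $\sigma$, $G$ and any $\Sigma_t$ formula $\varphi(\bar x)$ one can compute a $\mathrm G\Sigma_t$ formula $\varphi^*(\bar x)$ with the following property. For every $A$ and $\bar a$ there are a cover $\pi:X\to A$ and a section $\iota$ such that

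$$X\models\varphi(\iota\bar a)\ \Longrightarrow\ A\models\varphi^*(\bar a)\ \Longrightarrow\ X\models\varphi(\bar u)\text{ for some }\bar u\text{ with }\pi\bar u=\bar a.\tag{1}$$

If $A$ is finite, then $X$ is finite, of size polynomial in $|A|$ for fixed $\sigma,\varphi$. The size of $\varphi^*$ is bounded by a tower of exponentials of height $O(t)$ in the size of the input.

**Corollary 2 (characterisation).** Both over finite structures and over all structures, a $\Sigma_t$ formula is preserved under $\rightsquigarrow$ iff it is equivalent to a $\mathrm G\Sigma_t$ formula.

Strong bisimulations are in particular GN-bisimulations in the sense of [2], or UN-bisimulations in the sense of [7] when $G=\emptyset$. So on finite structures, GNFO and UNFO sentences express exactly the FO properties invariant under these unbounded bisimulations.

**Corollary 3 (Łoś–Tarski at every level).** A GN formula equivalent on finite structures to a $\Sigma_t$ formula is equivalent on all structures to a $\mathrm G\Sigma_t$ formula.

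**Corollary 4 (interpolation).** Let $\varphi,\psi$ be FO formulas over signatures with the same constants, each preserved under $\rightsquigarrow$ in its own signature.

1. If $\chi\in\Sigma_t$ is an interpolant for $\varphi\models\psi$, then so is $\chi^*\in\mathrm G\Sigma_t$, computed in the common signature.
2. If $\varphi\models\psi$, there is a GN interpolant.

Both statements also hold when preservation and entailment refer only to finite structures.

Section 8 shows that the tower in Theorem 1 is unavoidable.

**Method and credit.** We eliminate one quantifier block at a time by passing to a cover that has a quantifier-free interpretation in $A$. Adding free witnesses in layers is an idea from Rossman's work [11]. Attaching copies of $A$ at guarded sets is the squid construction of [1]. Combining the two directly gives an infinite regress, since the attached copies need witnesses too. We end the regress by giving each element a sparse vector of states that fade with distance. This is in the spirit of the valuations of [9] and the truncated terms of the Rosati covers in [3].

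The proof of Theorem 1 is self-contained. For the consequences we use Craig's theorem and the following result.

**Fact [2].** Every satisfiable GNFO sentence of size $n$ has a finite model, of size at most $2^{2^{n^{O(1)}}}$.

Replacing free variables by constants shows that finite and unrestricted entailment agree for GN formulas.

## 3. Covers, and proofs of the corollaries

A *literal* $\gamma$ is an atom $\alpha$ or a guarded negation $\alpha\wedge\neg\psi$. We call $\alpha$ its *base*.

**Lemma 5.** GN formulas are preserved under $\rightsquigarrow$. If $\pi:X\to A$ is a cover with section $\iota$, then $(X,\bar u)\rightsquigarrow(A,\pi\bar u)$ and $(A,\bar a)\rightsquigarrow(X,\iota\bar a)$. For a literal $\gamma$ with base $\alpha$,

$$X\models\gamma(\bar u)\iff X\models\alpha(\bar u)\text{ and }A\models\gamma(\pi\bar u).\tag{2}$$

A composition of covers is a cover.

*Proof.* Preservation is proved by induction on formulas, as in [1]. For a guarded negation, apply the induction hypothesis to a compatible homomorphism that sends the image of the guarded tuple back.

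The pairs $(\bar u,\pi\bar u)$ with $\bar u$ guarded form a strong bisimulation compatible with $\pi$ and with all sections. This gives the second claim. It also gives (2), because a guarded $\bar u$ equals $\kappa\pi\bar u$ for some section $\kappa$. For the last claim, compose a section through a cell with a section through its projection. ∎

*Proof of Corollary 2.* If $\varphi$ is preserved, Lemma 5 and (1) give $\varphi\equiv\varphi^*$. The converse is Lemma 5. ∎

*Proof of Corollary 3.* Apply Corollary 2 over finite structures, then the Fact. ∎

*Proof of Corollary 4.* A cover $X$ of a reduct of $A$ with the same constants expands to a cover of $A$: interpret each missing relation as the union of its images under all sections. All sections remain sections.

Take $X$ from Theorem 1 for $\chi$, and expand it. If $A\models\varphi(\bar a)$, then $X\models\varphi(\iota\bar a)$, so $X\models\chi(\iota\bar a)$, so $A\models\chi^*(\bar a)$. If $A\models\chi^*(\bar a)$, then $X\models\chi(\bar u)$ for some $\bar u$ over $\bar a$, so $X\models\psi(\bar u)$, so $A\models\psi(\bar a)$. Values of variables not free in $\chi$ are lifted by $\iota$. This proves part 1.

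For part 2, replace $\varphi,\psi$ by GN formulas using Corollary 2. By the Fact, the entailment then holds on all structures. Apply Craig's theorem and part 1. ∎

## 4. The construction

Until the end of Section 7 we assume that $\sigma$ has no constants.

A *primitive* $\mathrm G\Sigma_t$ formula has the form $\exists\bar z\bigwedge_i\gamma_i$, where the $\gamma_i$ are $\mathrm G\Sigma_t$ literals and $\bar z$ is empty if $t=0$. Every $\mathrm G\Sigma_t$ formula is equivalent to a disjunction of primitive ones.

Fix $t\ge0$ and a finite set $\Psi$ of primitive $\mathrm G\Sigma_t$ formulas $\psi(\bar x,\bar y)$. The *$\Psi$-type* of a tuple is the set of members of $\Psi$ it satisfies. Let $s\ge2$ bound the arities, $|\bar x\bar y|$, and $|\bar x\bar y\bar z|$ for each member of $\Psi$. Write $[n]=\{1,\dots,n\}$ and put

$$N=s(|\Psi|+1),\qquad R=s+2,\qquad K=2s,\qquad H=|\Psi|\,s^s(sN+1)^s,$$
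$$C=2(H+1)K^R,\qquad M=s(1+CN),\qquad L=NCM+1.$$

**Names.** A *name* over $A$ is a triple $(a,l,i)\in A\times[L]\times[L]$. It has *projection* $a$, *colour* $l$ and *index* $i$.

**Tokens.** A *token* over $A$ is a tuple $P=(W,U,p,\Lambda,n)$, where

- $W$ is a $\sigma$-structure on a subset of $[N]$ (here allowed to be empty), and $U\subseteq W$;
- $p$ is any map from $W$ to names;
- $\Lambda\subseteq[L]$ is a set of at most $M$ *forbidden colours*;
- $n\in[L]$ is a *serial number*.

Informally, $P$ describes $W$ attached to $A$ along $U$, with a further copy of $A$ attached at each cell of $W$. A state says where a point lies in this picture.

**States.** There are three kinds of $P$-state:

- the *ground* state, of strength $0$, permitted at every name;
- *vertex states* $(w,j)$ with $w\in W\setminus U$, permitted only at the name $p(w)$;
- *cell states* $(F,j)$ with $F$ a cell of $W$, permitted at the names whose colour is not in $\Lambda$.

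In the last two cases $j\in[R]$ is the *strength*.

**Points.** A *point* $z$ consists of a name $\mathrm{nm}(z)$ and, for every token $P$, a $P$-state permitted at that name. A token is *active* on $z$ if its state is not ground. Only finitely many tokens may be active. The *weight* of $z$ is $\sum K^{\text{strength}}$, summed over its active tokens. Let $\pi z$ be the projection of $\mathrm{nm}(z)$.

At $P$, the point $z$ *sits on* $w\in W$ if it has a vertex state $(w,j)$, or if $w\in U$, its state is ground, and $\mathrm{nm}(z)=p(w)$.

**Facts.** Let $S\in\sigma$. A tuple $\bar z$ is *$S$-coherent at $P$* if

- **(C0)** all its strengths at $P$ are at most $1$,

or if its nonzero strengths at $P$ differ by at most $1$ and one of the following holds:

- **(C1)** for some cell $F$ of $W$, every $z_i$ has a state $(F,\cdot)$ or sits on an element of $F$;
- **(C2)** for some fact $S(\bar w)$ of $W$, every $z_i$ sits on $w_i$.

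For $S\in G$, (C2) implies (C1).

Let $\Omega(A)$ be the structure on all points in which $S(\bar z)$ holds iff

1. $A\models S(\pi\bar z)$;
2. $\bar z$ is $S$-coherent at every token;
3. if $S\in G$, then $\pi$ is injective on the set of entries of $\bar z$.

Let $\Delta(A)$ be the induced substructure on the points of weight at most $C$. The map $\pi:\Delta(A)\to A$ is a homomorphism. It has a section $\iota$ sending $a$ to the point with name $(a,1,1)$ and only ground states.

At most $C$ tokens are active on a point of $\Delta(A)$. Since $L>NCM$, any set of at most $N$ such points has a *free colour*: one forbidden by no token active on the set.

**Lemma 6 (capping).** Let $Y\subseteq\Delta(A)$ with $|Y|\le s$, and let $J$ be a finite set of tokens. There is an endomorphism $\rho$ of $\Omega(A)$ that fixes $Y$ pointwise, preserves names and the states at tokens in $J$, and sends each point outside $Y$ to a point of weight at most $C/2+|J|K^R$.

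*Proof.* For $P\notin J$, let $m_P$ be the largest $P$-strength on $Y$, or $0$ if $Y$ is empty. Change the $P$-states of points outside $Y$ as follows. If $m_P\le1$, make them ground. Otherwise replace each nonzero strength $j$ by $\min(j,m_P-1)$. The tokens outside $J$ now contribute weight at most
$$\sum_{P:\,m_P\ge2}K^{m_P-1}\le sC/K=C/2.$$

Conditions 1 and 3 are clearly preserved. Consider a tuple coherent at $P\notin J$. If it satisfies (C0), or if $m_P\le1$, its image satisfies (C0). Otherwise only the values of its nonzero strengths can change, and these lie in some set $\{j,j+1\}$. If $j\le m_P-2$, nothing changes. If $j\ge m_P-1$, the new nonzero strengths lie in $\{m_P-1,m_P\}$. So the image is coherent. ∎

Let $F$ be a cell of $\Delta(A)$, let $P$ be a token, and let $j$ be the largest $P$-strength on $F$. We define the *filler* of $F$ at $P$. If $j\le1$, it is the ground state. Otherwise the members of $F$ satisfy (C1) for some cell $F'$ of the token, and the filler is $(F',j)$. By construction:

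**(F)** A tuple is $S$-coherent at $P$, for any $S$, if each entry either has the filler as its $P$-state or has the name and $P$-state of a member of $F$.

**Lemma 7.** The map $\pi:\Delta(A)\to A$ is a cover.

*Proof.* Let $F$ be a cell, with free colour $l$. The map $\pi$ is injective on $F$. Put $\kappa(\pi z)=z$ for $z\in F$. For $a\notin\pi F$, give $\kappa(a)$ the name $(a,l,1)$ and the fillers of $F$ as its states. By (F), $\kappa:A\to\Omega(A)$ is a homomorphism. Composing with the map of Lemma 6 for $Y=F$ and $J=\emptyset$ gives a section through $F$. ∎

A tuple $\bar z$ in $\Omega(A)$ *realises* a literal $\gamma$ with base $\alpha$ if $\Omega(A)\models\alpha(\bar z)$ and $A\models\gamma(\pi\bar z)$. A *solution* of $\psi\in\Psi$ at $(\bar u,\bar v)$ is an assignment in $\Omega(A)$ that extends $\bar x\bar y\mapsto\bar u\bar v$ and realises all the literals of $\psi$.

**Lemma 8.** For $\bar u,\bar v$ in $\Delta(A)$, we have $\Delta(A)\models\psi(\bar u,\bar v)$ iff $\psi$ has a solution at $(\bar u,\bar v)$.

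*Proof.* By (2), truth is equivalent to having a solution inside $\Delta(A)$. Lemma 6, with $Y$ the set of entries of $\bar u\bar v$ and $J=\emptyset$, moves any solution into $\Delta(A)$. ∎

## 5. Making room for one more token

The failure of a formula in $\Psi$ is always caused by few tokens. Their number does not depend on the weight bound $C$, and this lets us free some weight.

**Lemma 9.** For $\bar u,\bar v$ in $\Delta(A)$ there is $\bar v^-$ in $\Delta(A)$ such that

- $\pi\bar v^-=\pi\bar v$;
- $(\bar u,\bar v^-)$ has the same $\Psi$-type as $(\bar u,\bar v)$;
- each entry of $\bar v^-$ is an entry of $\bar u$ or has weight at most $C-K^R$.

*Proof.* Let $T$ be the set of tokens active on $\bar u\bar v$, and let $l$ be a free colour for $\bar u\bar v$. Fix $\psi=\exists\bar z\bigwedge_i\gamma_i\in\Psi$ that is false at $(\bar u,\bar v)$, and fix an equivalence relation $E$ on the variables $\bar x\bar y\bar z$.

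Let $\approx$ be the equivalence relation generated by the equality bases of the $\gamma_i$ and by the $E$-related pairs that occur together in a base which is a $G$-atom. An *$E$-naming* is a map $\nu$ from the variables to names such that

- $\nu$ is constant on $\approx$-classes and gives $\bar x\bar y$ the names of $\bar u\bar v$;
- the projection of $\nu$ has kernel $E$ and satisfies every $\gamma_i$ in $A$.

Call $\nu$ *good for $P$* if the variables can be given permitted $P$-states that are constant on $\approx$-classes, agree with $\bar u\bar v$ on $\bar x\bar y$, and make every relational base coherent at $P$. No $E$-naming is good for all tokens in $T$, since using ground states outside $T$ would give a solution.

*Claim.* Let $\mu$ assign names to all but $d$ of the $\approx$-classes, including all classes that meet $\bar x\bar y$. There is $J_\mu\subseteq T$ of size at most $(sN+1)^d$ such that no $E$-naming extending $\mu$ is good for all tokens in $J_\mu$.

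We use induction on $d$. If no $E$-naming extends $\mu$, take $J_\mu=\emptyset$. Otherwise take one, $\nu$, and change its colours outside $\mathrm{dom}\,\mu$ to $l$. It remains an $E$-naming, so it is not good for some $P=(W,U,p,\Lambda,n)\in T$.

Suppose an $E$-naming $\nu'$ extends $\mu$, is good for $P$, and takes no value in $p(W)$ outside $\mathrm{dom}\,\mu$. Then the classes outside $\mathrm{dom}\,\mu$ have ground or cell states and sit on nothing. The same states are permitted at $\nu$ and satisfy the same coherence conditions there. So $\nu$ is good for $P$, a contradiction.

Hence every $E$-naming that extends $\mu$ and is good for $P$ extends one of at most $sN$ maps $\mu'$, each assigning a name in $p(W)$ to one further class. Take $J_\mu=\{P\}\cup\bigcup_{\mu'}J_{\mu'}$. For $d=0$ there are no such $\mu'$. This proves the claim.

Apply the claim with $\mu$ giving just the names of $\bar u\bar v$, for every false $\psi$ and every $E$ that admits an $E$-naming. The union $J$ of the resulting sets has size at most $H$. Let $\rho$ come from Lemma 6 for this $J$ and the entries of $\bar u$, and put $\bar v^-=\rho\bar v$. The weight bound holds because $C/2+HK^R=C-K^R$.

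True members of $\Psi$ stay true because $\rho$ maps solutions to solutions. False members stay false: $\bar v^-$ has the names and $J$-states of $\bar v$, so a solution at $(\bar u,\bar v^-)$ would give, for some $E$, an $E$-naming good for all of $J$. ∎

## 6. The transfer lemma

A point of $\Delta(A)$ mentions at most $1+CN$ elements of $A$, in its name and its active tokens. So it can be written as $\tau(\bar c)$ with $\bar c\in A^{1+CN}$. The *tag* $\tau$ lists the name, the active tokens and their states, with elements of $A$ replaced by positions in $\bar c$. The tags form a finite set independent of $A$. Tuples of points are coded by concatenation.

For given tags, the equality type of the coordinates determines whether a code describes a point of $\Delta(A)$, whether two codes describe the same point, and whether conditions 2 and 3 hold. Condition 1 is a single atom. Thus **$\Delta$ is a quantifier-free interpretation**, and $|\Delta(A)|=O(|A|^{1+CN})$ for finite $A$.

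**Lemma 10 (transfer).** Fix a tag $\tau$ for $|\bar x|$-tuples. There is a finite set of formulas
$$\theta(\bar\xi,\bar\zeta)=\theta^+(\bar\xi,\bar\zeta)\wedge\neg\theta^-(\bar\xi),\qquad\theta^+\in\mathrm G\Sigma_{t+1},\quad\theta^-\in\mathrm G\Sigma_t,$$
such that for all $A$ and all $\bar u=\tau(\bar c)$ and $\bar v$ in $\Delta(A)$, some $\theta$ in the set has these properties:

- $A\models\theta(\bar c,\pi\bar v)$.
- If $B\models\theta(\bar c',\bar b)$ and $\bar c'$ has the equality type of $\bar c$, there is $\bar v'$ in $\Delta(B)$ with $\pi\bar v'=\bar b$ such that $(\tau(\bar c'),\bar v')$ has the $\Psi$-type of $(\bar u,\bar v)$.

*Proof.* By Lemma 9, assume that the entries of $\bar v$ outside $\bar u$ have weight at most $C-K^R$. Let $W$ be the substructure of $\Delta(A)$ induced on $\bar u\bar v$ together with one tuple of witnesses for each true member of $\Psi$. Then $|W|\le N$. Let $U$ be the set of entries of $\bar u$.

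**Step 1: the formula.** Call a literal *relevant* if it arises from a literal of a member of $\Psi$ by substituting variables, or if it is $\alpha\wedge\neg(x=x')$ for a $G$-atom $\alpha$ containing $x,x'$. A *test* is a conjunction of relevant literals preceded by at most $s$ existential quantifiers, and by none if $t=0$. Tests belong to $\mathrm G\Sigma_t$. Up to equivalence, there are finitely many with given free variables.

Let $\theta^-$ be the disjunction of the tests false of $\bar c$ in $A$.

Let $A_0$ consist of $\pi W$ and the entries of $\bar c$. Using one existential variable for each element of $A_0$, let $\theta^+$ say that there is a map $h$ on $A_0$ with $h\bar c=\bar\xi$ and $h\pi\bar v=\bar\zeta$ such that

- **(H1)** each relevant literal true in $A$ of a tuple from $A_0$ is true of its image;
- **(H2)** for each cell $F$ of $W$, each test false in $A$ of $\pi F$, listed in a fixed order, is false of its image.

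The negations in (H2) are guarded by the atom that makes $F$ a cell. So $\theta^+\in\mathrm G\Sigma_{t+1}$. Only finitely many $\theta$ arise, and $A\models\theta(\bar c,\pi\bar v)$ via the identity map.

Now let $B,\bar c',\bar b$ be as in the statement, with witnessing map $h$. Put $\bar u'=\tau(\bar c')$.

**Step 2: the tuple $\bar v'$.** Call a token over $A$ *old* if it is active on $\bar u$, and *new* otherwise. Let $D$ consist of the names of $\bar u$ and all names in the ranges of the maps of old tokens. Then $|D|\le M$. The bijection $\bar c\mapsto\bar c'$ induces an injective translation $e$ of the names in $D$, and of the old tokens, to names and tokens over $B$.

Choose a free colour $l_0$ for $W$. Choose $n_0\in[L]$ that is neither an index in $D$ nor the serial number of an old token. This is possible because $L>M+sC$.

At an old token, a point with name outside $D$ has a ground or cell state and sits on nothing. This gives the following relocation principle.

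**(R)** Move points from $A$ to $B$ by translating names in $D$ by $e$, replacing every other name by any name of the same colour or of colour $l_0$, and using each old $P$-state as the $e(P)$-state. Then these states remain permitted, and coherence at $P$ implies coherence at $e(P)$. The same holds from $B$ to $A$, with $e(D)$ and $e^{-1}$.

Extend $h$ to the names of points of $W$. On $D$ it is $e$, and otherwise $h(a,l,i)=(h(a),l,n_0)$. This preserves colours and sends names outside $D$ outside $e(D)$. Identifying $W$ with a structure on a subset of $[N]$, define a token over $B$:
$$P^*=\bigl(W,\ U,\ h\circ\mathrm{nm},\ \{\text{colours occurring in }D\},\ n_0\bigr).$$
Its serial number distinguishes it from every $e(P)$.

For $w\in W$, let $f(w)$ be the point with name $h(\mathrm{nm}(w))$ and these states:

- at $e(P)$, for old $P$, the $P$-state of $w$;
- at $P^*$, ground if $w\in U$ and $(w,R)$ otherwise;
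- ground at all other tokens.

Then $f\bar u=\bar u'$. Put $\bar v'=f\bar v$. Its entries have weight at most $C$, and $\pi\bar v'=\bar b$.

**Step 3: true formulas stay true.** Suppose a tuple from $W$ realises a literal of a member of $\Psi$. By (H1), the projection of its $f$-image satisfies that literal in $B$. Equality bases are preserved by any map.

For a relational base, the image is coherent at each $e(P)$ by (R), at $P^*$ by (C2), and elsewhere by (C0). Condition 3 follows from (H1) for guarded inequalities. So $f$ maps the chosen witnesses to solutions, and Lemma 8 applies.

**Step 4: false formulas stay false.** Suppose $\psi\in\Psi$ has a solution at $(\bar u',\bar v')$, with set of values $Z\subseteq\Omega(B)$. We construct a solution at $(\bar u,\bar v)$.

Since $|Z|\le s$, some $j\in[R-1]$ is not a $P^*$-strength on $Z$. Call a point of $Z$ *low* or *high* according as its $P^*$-strength is below or above $j$. Coherence implies that a literal instance of the solution containing a high point contains only high points and points that are ground at $P^*$.

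Assign each literal instance to one class.

- *Class 0:* all its points are low.
- *Class $F$*, for a cell $F$ of $W$: it contains a high point and satisfies (C1) at $P^*$ with $F$. If several $F$ work, choose one.
- *Class 1:* all remaining instances.

An instance with an equality base involves a single point, so it is in class 0 or in some class $F$. An instance in class 1 satisfies (C2) but not (C1), so it is an atom whose relation is not in $G$.

*Maps back to $A$.* Take the projections to $B$ of the class 0 instances. For each base that is a $G$-atom, add the guarded inequalities between its distinct entries. Regard the elements as variables, and existentially quantify the projections of low points that are outside $\bar c'$. The result is a test true of $\bar c'$. Since $B\models\neg\theta^-(\bar c')$, it is true of $\bar c$.

We obtain a map $g$ into $A$, defined on $\bar c'$ and the projections of low points, with $g\bar c'=\bar c$. It preserves the projected class 0 instances. It is injective on the entries of each one whose base is a $G$-atom.

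Similarly, fix a cell $F$. By (H1), $h$ is injective on $\pi F$. A point in a class $F$ instance either projects into $h\pi F$ or is high with state $(F,\cdot)$. Form the corresponding test, with $h\pi F$ free, and apply (H2). We obtain a map $g_F$ into $A$, defined on $h\pi F$ and the projections of the high points with state $(F,\cdot)$, such that $g_Fh=\mathrm{id}$ on $\pi F$. It has the same preservation and injectivity properties for class $F$.

When $t=0$, the set $Z$ consists of entries of $\bar u'\bar v'$. Its low points are in $\bar u'$, and no point has a cell state at $P^*$. So these tests are quantifier-free, as required.

*The solution.* Define $r:Z\to\Omega(A)$. At an old token $P$, the state of $r(z)$ is the $e(P)$-state of $z$. For $\mathrm{nm}(z)=(b,l,i)$, the remaining data are:

| $z$ at $P^*$ | name of $r(z)$ | states of $r(z)$ at new tokens |
|---|---|---|
| low | $(g(b),l,i)$ | ground |
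| high, state $(w,\cdot)$ | $\mathrm{nm}(w)$ | those of $w$ |
| high, state $(F,\cdot)$ | $(g_F(b),l_0,i)$ | the fillers of $F$ |

This change of names obeys (R). In the first row, $g$ inverts $\bar c\mapsto\bar c'$. In the second row, $\mathrm{nm}(z)=h(\mathrm{nm}(w))$ has the colour of $w$, and it lies in $e(D)$ only if $\mathrm{nm}(w)\in D$. In the third row, $\mathrm{nm}(z)\notin e(D)$, because $P^*$ forbids the colours occurring in $D$.

Hence the old states are permitted, and coherence at old tokens is preserved. The new states are permitted too, since $l_0$ is free for $W$.

We also have:

**(S)** If $z$ is high or ground at $P^*$ and sits on $w$, then $r(z)$ has the name of $w$ and the states of $w$ at all new tokens.

For high $z$ this is the definition. For ground $z$ we have $w\in U$ and $\mathrm{nm}(z)=e(\mathrm{nm}(w))$, and no new token is active on $U$.

It remains to check each literal instance $\gamma(\bar z)$.

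- *Class 0.* Here $\pi r\bar z=g\pi\bar z$, which satisfies $\gamma$. Coherence at new tokens holds by (C0).
- *Class $F$.* By (S) and $g_Fh=\mathrm{id}$, we have $\pi r\bar z=g_F\pi\bar z$, which satisfies $\gamma$. Coherence at new tokens follows from (S) and (F).
- *Class 1.* By (S), $r\bar z$ has the names and new states of a fact of $W$ with the same relation symbol. This gives condition 1 and coherence at new tokens.

Condition 3 concerns only the first two cases. There, $\pi rz_i=\pi rz_k$ implies $\pi z_i=\pi z_k$ by the injectivity properties of $g$ and $g_F$, and hence $z_i=z_k$. Equality bases are preserved by any map.

Finally, $r\bar u'=\bar u$. Each entry of $\bar v'$ outside $\bar u'$ is a high point $f(w)$ with state $(w,R)$, and $r$ sends it to $w$. So $r\bar v'=\bar v$, and we have a solution at $(\bar u,\bar v)$. Lemma 8 completes the proof. ∎

## 7. Proof of Theorem 1

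Let $\mathcal B_t$ be the set of Boolean combinations of $\mathrm G\Sigma_t$ formulas. We prove the following by induction on $m\ge1$, for all $t\ge0$.

> If $\varphi$ consists of $m$ alternating quantifier blocks, the first existential, followed by a matrix $\beta\in\mathcal B_t$, then (1) holds for some $\varphi^*\in\mathrm G\Sigma_{t+m}$.

Every quantifier-free formula is in $\mathcal B_0$, so the case $t=0$ gives the theorem. In both cases below, $\Psi$ is a finite set of primitive formulas of which $\beta$ is a Boolean combination.

**One block.** Use the construction with $\bar x$ empty and $\bar y$ listing both the free variables of $\varphi$ and those of its block. Then $\bar\xi$ is empty in Lemma 10, so each $\theta^-$ is a sentence. Its negation is equivalent to $\exists x(x=x\wedge\neg\theta^-)$, and we may take $\theta\in\mathrm G\Sigma_{t+1}$.

Form the disjunction of the $\theta$ supplied for all pairs $(A,\bar v)$ with $\Delta(A)\models\beta(\bar v)$. Existentially quantify the variables corresponding to the block, and call the result $\varphi^*$. With $X=\Delta(A)$, the two conclusions of Lemma 10 give the two implications of (1).

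**More blocks.** Let $\bar y$ be the innermost block, and let $\bar x$ list the free variables and those of the other blocks. Suppose the innermost block is existential.

Fix a tag $\tau$. For each $(A,\bar c,\bar v)$ with $\Delta(A)\models\beta(\tau(\bar c),\bar v)$, form
$$\mathrm{eq}_{\bar c}(\bar\xi)\wedge\exists\bar\zeta\,\theta^+(\bar\xi,\bar\zeta)\wedge\neg\theta^-(\bar\xi),$$
where $\mathrm{eq}_{\bar c}$ describes the equality type of $\bar c$. Only finitely many formulas arise, and all are in $\mathcal B_{t+1}$. By Lemma 10, their disjunction defines, in every $B$, the codes $\bar c'$ with $\Delta(B)\models\exists\bar y\,\beta(\tau(\bar c'),\bar y)$. For a universal block, apply this to $\neg\beta$ and negate.

Translate the other blocks through the interpretation. An existential block becomes a finite disjunction, over tags, of existential blocks over coordinates. A universal block becomes a finite conjunction of universal blocks. The restriction to valid codes is quantifier-free. After prenexing we obtain $\varphi_1$, with $m-1$ blocks and matrix in $\mathcal B_{t+1}$, such that for all $B$ and $\bar b$,
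$$B\models\varphi_1(\bar b)\iff\Delta(B)\models\varphi(\iota\bar b).$$

The induction hypothesis gives $\varphi_1^*\in\mathrm G\Sigma_{t+m}$ and a cover $X_1\to A$. Put $\varphi^*=\varphi_1^*$ and $X=\Delta(X_1)$, composing the covers and the sections. Then (1) follows.

**Effectiveness and size.** Each step selects a disjunction from a computable finite set of candidates. Since $\Delta$ is an interpretation, the property required of that disjunction is the validity of an FO sentence. Some selection works, so a parallel search for proofs finds one.

The parameters, the number of tags, and the number and sizes of the candidates are bounded by a fixed elementary function of the size of the current input. There is one step per quantifier block, which gives the tower bound. The structure $X$ results from a fixed number of polynomial-size constructions.

**Constants.** Now let $\sigma$ contain constants. Let $\sigma^\circ$ have a unary symbol $Y$, not a guard, and a symbol $S_\alpha$ for each relational $\sigma$-atom $\alpha$ with at least one variable, up to renaming. The arity of $S_\alpha$ is the number of variables in $\alpha$, and $S_\alpha$ is a guard iff $\alpha$ is a $G$-atom. Define $A^\circ$ on the domain of $A$ by interpreting $S_\alpha$ by $\alpha$, and $Y$ as the set of non-constant elements.

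Let $\delta$ be an isomorphism type of the substructure on the constants. For a $\sigma^\circ$-structure $X$, let $X^\delta$ have domain $\delta\sqcup Y^X$. Its facts are those of $\delta$, together with $\alpha(\bar u)$ whenever $X\models S_\alpha(\bar u)$ and $\bar u$ lies in $Y^X$.

This operation takes homomorphisms to homomorphisms and sections to sections. It takes covers to covers, because the non-constant part of a cell of $X^\delta$ lies in a cell of $X$. If $A$ has type $\delta$, then $(A^\circ)^\delta\cong A$.

Fix $\delta$, and declare each free variable of $\varphi$ to be either a particular constant or a non-constant. A $\Sigma_t$ formula over $\sigma^\circ$ expresses that the non-constant variables lie in $Y$ and that $X^\delta\models\varphi$. Apply the constant-free theorem to it. In the result, substitute $\alpha$ for $S_\alpha$ and $\bigwedge_c(x=x\wedge\neg\,x=c)$ for $Y(x)$. Conjoin the quantifier-free GN description of $\delta$ and of the declaration.

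Let $\varphi^*$ be the disjunction over all these choices. It is in $\mathrm G\Sigma_t$. Given $(A,\bar a)$, take the cover $X\to A^\circ$ for the choice that matches $(A,\bar a)$. Then $X^\delta\to A$ satisfies (1). ∎

## 8. The tower is necessary

The following argument uses the standard coding of hereditarily finite sets, as in the lower bounds of [8]. Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(h+1)=2^{\mathrm{tow}(h)}$.

**Proposition 11.** There are sentences $\varphi_h\in\Sigma_{O(h)}$ of size $2^{O(h)}$, each equivalent to a UNFO sentence, such that for large $h$ every GNFO sentence equivalent to $\varphi_h$ on finite structures has size at least $\mathrm{tow}(h-O(1))$.

*Proof.* Let $V_0=\{\emptyset\}$ and $V_{i+1}=\mathcal P(V_i)$. In a digraph, put $v_0(a)=\emptyset$ and $v_{i+1}(a)=\{v_i(b):E(a,b)\}$. The usual back-and-forth recursion defines $v_i(x)=v_i(y)$ with size $2^{O(i)}$ and quantifier rank $2i$.

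Let $\varphi_h$ say, for every $i<h$, that some $x$ has $v_{i+1}(x)=\emptyset$ and that
$$\forall x\,\forall y\,\exists z\quad v_{i+1}(z)=v_{i+1}(x)\cup\{v_i(y)\}.$$
It has size $2^{O(h)}$ and quantifier rank $O(h)$, so it has a prenex form as stated.

By induction on $i$, $\varphi_h$ holds iff $v_i$ maps onto $V_i$ for all $i\le h$. For fixed $S\in V_i$, the condition $v_i(x)=S$ is modally definable. So $\varphi_h$ is equivalent to a UNFO sentence.

The sentence has the finite model $(V_h,\ni)$, and every model has at least $|V_h|=\mathrm{tow}(h)$ elements. The doubly exponential bound in the Fact gives the result. ∎
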